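\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\uu}{\mathsf{u}}
\DeclareMathOperator{\td}{td}

\begin{document}

\title[Spectra without regularity]{On the spectrum of algebras of holomorphic functions without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of the algebra of holomorphic functions of bounded $\A$-type on a Riemann domain over a Banach space $E$ is known to be a Riemann domain over $E''$ when $\A$ is regular and closed under the Aron-Berner extension. We remove both hypotheses for entire functions on an arbitrary Banach space. On arbitrary Riemann domains, we remove regularity whenever $E$ has a separable dual, has an unconditional basis or is an $L_1$-space. For the algebra $H_b$ we also remove it for every separable Banach lattice.
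\end{abstract}

\keywords{holomorphy types, spectrum, Riemann domains, Arens regularity}

\maketitle

\section*{Introduction}

Aron, Cole and Gamelin \cite{ACG} fibered the spectrum of $H_b(E)$, the algebra of entire functions of bounded type, over the bidual $E''$. They moved characters analytically by convolving them with evaluations at points of $E''$. Aron, Galindo, Garc\'ia and Maestre \cite{AGGM} proved that, for an open subset $U$ of a symmetrically regular space, these translations make the spectrum of $H_b(U)$ a Riemann domain over $E''$. Their theorem was carried over to Riemann domains in \cite{DV}, and to entire functions associated with polynomial ideals in \cite{CDM}. Muro \cite[Theorem 4.3]{Mu} proved it for the algebra $H_{b\A}(X)$ of functions of bounded $\A$-type on a Riemann domain $X$. He assumes that the multiplicative holomorphy type $\A$ is \emph{regular} at $E$ and \emph{$AB$-closed}.

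Regularity makes the translations commute, and without it the neighbourhoods of \cite{AGGM} no longer fit together. As far as we know, every later construction of an analytic structure over $E''$ retains this hypothesis; see for instance \cite{CMV,DS}, and \cite{CDR} for recent work on $\ell_1$, where it fails. What is known for arbitrary $E$ is that the part of the spectrum lying over $E$ is a Riemann domain over $E$ \cite{CM,Mu}. Thus the theory leaves out $\ell_1$, $L_1[0,1]$ and the trace class.

In this article we show that the conclusion does not depend on commutativity. Our main result, Theorem \ref{main}, contains Muro's theorem and gives a Riemann domain over $E''$, with holomorphic Gelfand transforms, in many other situations. Neither of his two hypotheses is needed for entire functions on any Banach space, or for any domain over a symmetrically regular space. For an $AB$-closed type and an arbitrary domain, regularity can be deleted if $E'$ is separable, if $E$ has an unconditional basis, or if $E$ contains a complemented copy of $\ell_1(E)$. On every Banach space it can be weakened to a nilpotency condition. For $H_b(X)$ we cover all separable spaces with a complemented copy of $\ell_1$ and all separable Banach lattices.

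In Section \ref{structure} we let noncommutative products of translations act on the spectrum, and we treat the cases in which a canonical structure results. The main idea appears in Section \ref{covering}. A commutator of translations moves a character inside its fiber. With such commutators we bend the analytic balls through different characters until they become disjoint, and then we partition the spectrum by induction. Sections \ref{ell1} and \ref{dual} produce the required commutators. The structures obtained by bending depend on choices. In Section \ref{last} we prove that something must be lost without regularity: it is equivalent to the existence of a structure in which derivatives of Gelfand transforms are again Gelfand transforms. We do not settle the case in which $E$ and $X$ are both arbitrary; see Remark \ref{open}.

\section{Preliminaries}

We follow the notation of \cite{Mu} and refer to \cite{Di} for background. Let $E$ be a complex Banach space with open unit ball $B_E$, and let $(X,q)$ be a Riemann domain over $E$ with boundary distance $d_X$. We write $\check P$ for the symmetric form of a $k$-homogeneous polynomial $P$, and $P_{a^l}(x)=\check P(a^l,x^{k-l})$.

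Throughout, $\A=\{\A_k\}$ is a multiplicative holomorphy type with the constants used in \cite{Mu}. This means that the $\A_k$ are Banach ideals of $k$-homogeneous polynomials and that, for $P\in\A_k(E)$ and $Q\in\A_l(E)$,
\[
\|P_{a^l}\|_{\A_{k-l}}\le c_{k,l}\|P\|_{\A_k}\|a\|^l\quad(l<k),\qquad
\|PQ\|_{\A_{k+l}}\le c_{k,l}\|P\|_{\A_k}\|Q\|_{\A_l},
\]
where
\begin{equation}\label{const}
c_{k,l}\le\frac{(k+l)^{k+l}}{(k+l)!}\frac{k!}{k^k}\frac{l!}{l^l}.
\end{equation}
In particular $c_{k,1}\le e$. The type is \textbf{$AB$-closed} if the Aron-Berner extension maps $\A_k(E)$ contractively into $\A_k(E'')$, for all $E$ and $k$. It is \textbf{regular} at $E$ if the Arens extensions of $\check P$ are symmetric for all $P\in\A_k(E)$ and all $k$. The space $E$ is \textbf{symmetrically regular} if this holds for every $P$ in $\Pc^2(E)$, the space of continuous $2$-homogeneous polynomials. Equivalently, every symmetric operator $E\to E'$ is weakly compact.

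A set $A\subset X$ is $X$-bounded if $q(A)$ is bounded and $\inf_A d_X>0$. The space $\Hc=H_{b\A}(X)$ consists of the holomorphic functions for which
\[
p_r^y(f)=\sum_{k\ge0}r^k\Big\|\frac{d^kf(y)}{k!}\Big\|_{\A_k(E)},\qquad
p_A(f)=\sup\{p^y_r(f):B_r(y)\subset A\}
\]
are finite whenever $r<d_X(y)$ and $A$ is open and $X$-bounded. It is a Fr\'echet algebra \cite[Theorem 3.6]{Mu}, and it is $H_b(X)$ when $\A$ consists of all continuous polynomials. We regard $\Rc=\bigoplus_{k\ge0}\A_k(E)$ as a subalgebra of $\Hc$ by composing with $q$. Let $M=M_{b\A}(X)$ be the set of continuous characters of $\Hc$. We put $\hat f(\varphi)=\varphi(f)$ and $\pi(\varphi)=\varphi|_{E'}\in E''$.

\begin{definition}
An \textbf{analytic structure} on $M$ is a topology for which $(M,\pi)$ is a Riemann domain over $E''$, every Gelfand transform $\hat f$ is holomorphic, and the evaluation map $\delta:X\to M$ is continuous.
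\end{definition}

A \textbf{chart} at $\varphi\in M$ is a map $\sigma:rB_{E''}\to M$ such that $\sigma(0)=\varphi$, $\pi(\sigma(w))=\pi(\varphi)+w$, and every $\hat f\circ\sigma$ is holomorphic. A family of charts is \textbf{compatible} if $\sigma(w)=\sigma'(w')$ implies $\sigma(w+v)=\sigma'(w'+v)$ for all small $v$.

Suppose that the images of a compatible family cover $M$. Then the sets $\sigma(V)$, with $V$ open, are a basis of a topology in which $\pi$ is a local homeomorphism and each $\hat f$ is holomorphic. This topology is Hausdorff because the $\hat f$ separate points. So it is an analytic structure as soon as $\delta$ is continuous.

For $0<t\le1$ let $X_t=\{y:d_X(y)>t,\ \|q(y)\|<1/t\}$ and $p_t=p_{X_t}$. These seminorms define the topology of $\Hc$. If $B_r(y)\subset X_t$, then $B_{r+t}(y)$ exists \cite[Lemma 3.5]{Mu}. Consequently,
\begin{equation}\label{balls}
B_r(y)\subset X_t\quad\Longrightarrow\quad B_{r+t-s}(y)\subset X_s\qquad(0<s<t).
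\end{equation}
For $\mu\in\Hc'$ let $|\mu|_t\in[0,\infty]$ be the least constant with $|\mu(f)|\le|\mu|_t\,p_t(f)$ for all $f$. The sets $M_t=\{\varphi\in M:|\varphi|_t<\infty\}$ increase to $M$ as $t\to0$.

Finally, for $P\in\A_2(E)$ and $z,w\in E''$ put
\[
\beta_P(z,w)=\big\langle z,\,x\mapsto\langle w,\check P(x,\cdot)\rangle\big\rangle,\qquad
\omega_P(z,w)=\beta_P(z,w)-\beta_P(w,z).
\]
Letting $P$ vary, we get a bounded alternating bilinear map $\omega:E''\times E''\to\A_2(E)'$. It vanishes when one argument lies in $E$, and it vanishes identically if $\A$ is regular at $E$.

\section{Analytic structure on the spectrum}\label{structure}

For $w\in E''$ let $D_wf(y)=\langle w,df(y)\rangle$. If $P\in\A_k(E)$, then $D_wP$ is the restriction to $E$ of $k\,AB(P)_w$. Hence
\begin{equation}\label{der}
\|D_wP\|_{\A_{k-1}(E)}\le ek\|w\|\,\|P\|_{\A_k(E)}
\end{equation}
holds for $w\in E$, and for all $w\in E''$ if $\A$ is $AB$-closed.

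\begin{definition}
An $AB$-closed type is \textbf{nilpotent} at $E$ if, for some $m\ge1$, all commutators $[D_{w_0},[D_{w_1},\dots,[D_{w_{m-1}},D_{w_m}]\dots]]$ with $w_i\in E''$ vanish on $\Rc$.
\end{definition}

Regular types are nilpotent with $m=1$. Thus Theorem 4.3 and Proposition 5.1 of \cite{Mu} are contained in part (d) of our main result.

\begin{theorem}\label{main}
Let $\A$ be a multiplicative holomorphy type with constants as in \eqref{const}, and let $X$ be a Riemann domain over $E$. Then $M_{b\A}(X)$ has an analytic structure in each of the following cases.
\begin{enumerate}
\item[(a)] $X=E$. Here every component is a copy of $E''$.
\item[(b)] $E$ is symmetrically regular.
\item[(c)] $E$ is separable, contains a complemented copy of $\ell_1$, and $\A_2(E)=\Pc^2(E)$.
\end{enumerate}
If $\A$ is $AB$-closed, the same is true in each of the following cases.
\begin{enumerate}
\item[(d)] $\A$ is nilpotent at $E$.
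\item[(e)] $E'$ is separable.
\item[(f)] $E$ has an unconditional basis.
\item[(g)] $E$ contains a complemented copy of $\ell_1(E)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The spectrum of $H_b(X)$ has an analytic structure for every Riemann domain $X$ over a separable Banach lattice.
\end{corollary}

\begin{proof}
If $E$ contains a complemented copy of $\ell_1$, apply (c). Otherwise $E'$ does not contain $c_0$, by the Bessaga-Pe\l czy\'nski theorem, and so its norm is order continuous. By the Grothendieck-Ghoussoub-Johnson theorem \cite[Chapter 5]{AB}, an operator from a Banach lattice with order continuous dual into a space not containing $c_0$ is weakly compact. Hence (b) applies.
\end{proof}

\begin{example}
Case (g) covers the trace class and, by Maharam's theorem, every infinite dimensional $L_1(\mu)$. Case (e) covers $J\oplus J'$, where $J$ is the James space. None of these spaces is symmetrically regular.
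\end{example}

\begin{example}
Fix $m\ge2$ and let $\A_k(E)$ be the closed span in $\Pc^k(E)$ of the products of homogeneous polynomials of degree at most $m$; compare \cite{Za}. This type is $AB$-closed, since the Aron-Berner extension is multiplicative and isometric. It is not regular at $\ell_1$. A commutator of $m+1$ operators $D_w$ is a continuous derivation that kills the generators, so the type is nilpotent at every $E$. For it, the theorem holds for all $E$ and all $X$.
\end{example}

We begin the proof by translating characters. From \eqref{der}, \eqref{balls} and the inequality $k r^{k-1}\varepsilon\le(r+\varepsilon)^k$ we get $D_wf\in\Hc$ and
\begin{equation}\label{cauchy}
p_t(D_wf)\le\frac{e\|w\|}{t-s}\,p_s(f)\qquad(0<s<t\le1),
\end{equation}
for all $w$ for which \eqref{der} holds. For $w\in E''$ we define an operator $\nabla_w$ on $\Hc'$ in one of two ways:
\[
\text{\textbf{outer}: }\ \nabla_w\mu(f)=\langle w,\,x\mapsto\mu(D_xf)\rangle,\qquad\quad
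\text{\textbf{inner}: }\ \nabla_w\mu(f)=\mu(D_wf).
\]
They correspond to the two orders of the convolution of \cite{ACG}. The outer operator is always defined, and the inner one is defined if $\A$ is $AB$-closed. The following facts are immediate for either choice.
\begin{enumerate}
\item[(N1)] $|\nabla_w\mu|_s\le e\|w\|\,|\mu|_t/(t-s)$ for $s<t$.
\item[(N2)] If $\mu(fg)=\sum_i\mu_i(f)\nu_i(g)$ for all $f,g$, the sum being finite, then $\nabla_w\mu(fg)=\sum_i\big(\nabla_w\mu_i(f)\,\nu_i(g)+\mu_i(f)\,\nabla_w\nu_i(g)\big)$.
\item[(N3)] $\nabla_w\mu(1)=0$, and $\nabla_w\mu(\gamma)=\mu(1)w(\gamma)$ for $\gamma\in E'$.
\item[(N4)] $\nabla_x\nabla_w=\nabla_w\nabla_x$ whenever $x\in E$.
\end{enumerate}

Products of translations are conveniently recorded by Chen's series \cite{Ch}. In the tensor algebra $\prod_{k\ge0}\widehat\otimes_\pi^kE''$ write $e^w=\sum_k w^{\otimes k}/k!$. A \textbf{word} is a product $a=\prod_j e^{w_j}$ over a countable totally ordered set, with finite \textbf{length} $L=\sum_j\|w_j\|$. Its component $a_k$ of degree $k$ is the limit of the corresponding components of the finite subproducts, and $\|a_k\|\le L^k/k!$. Reversing the order and the signs gives the inverse word, which has the same length. We denote by $\nabla(\cdot)$ the continuous linear extension of $w_1\otimes\dots\otimes w_k\mapsto\nabla_{w_1}\cdots\nabla_{w_k}$.

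\begin{lemma}\label{words}
Let $\varphi\in M_t$ and let $a$ be a word of length at most $L$, where $0<L<t/8$.
\begin{enumerate}
\item[(i)] The series $a\varphi=\sum_k\nabla(a_k)\varphi$ defines an element of $M_{t-8L}$, and $\pi(a\varphi)=\pi(\varphi)+a_1$.
\item[(ii)] If the lengths of $a$ and $b$ add up to less than $t/8$, then $b(a\varphi)=(ba)\varphi$.
\item[(iii)] If $a(w)=\prod_je^{u_j+S_jw}$, where the $S_j$ are operators on $E''$ and $\sum_j(\|u_j\|+r\|S_j\|)\le L$, then $w\mapsto(a(w)\varphi)(f)$ is holomorphic on $rB_{E''}$ for each $f\in\Hc$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Ovsyannikov device of dividing $[s,t]$ into $k$ equal parts. By (N1),
\begin{equation}\label{ovs}
|\nabla(a_k)\mu|_s\le\Big(\frac{ek}{t-s}\Big)^k\frac{L^k}{k!}|\mu|_t\le\Big(\frac{e^2L}{t-s}\Big)^k|\mu|_t.
\end{equation}
As $e^2<8$, the series converges absolutely in $|\cdot|_{t-8L}$. Applying \eqref{ovs} twice shows that the double series for $b(a\varphi)$ converges absolutely, which gives (ii).

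By (N2), $\nabla_w^k\varphi(fg)=\sum_j\binom kj\nabla_w^j\varphi(f)\nabla_w^{k-j}\varphi(g)$, so $e^w\varphi$ is multiplicative. Finite words preserve multiplicativity by (ii), and infinite words do so by \eqref{ovs} and dominated convergence. The rest of (i) follows from (N3). In (iii), each $a_k(w)$ is a continuous polynomial in $w$, and the series converges uniformly by \eqref{ovs}.
\end{proof}

For small $x\in E$, Taylor's formula shows that $e^x\delta_y$ is the evaluation at the point near $y$ that lies over $q(y)+x$. So $\delta$ is continuous whenever there is a chart at each $\delta_y$ which agrees with $x\mapsto e^x\delta_y$ for small $x\in E$.

\begin{proof}[Proof of Theorem \ref{main} (a) and (b)]
We use the outer operators.

(a) On $X=E$, the argument for \eqref{cauchy} gives $p_{rB_E}(D_xf)\le e\varepsilon^{-1}\|x\|\,p_{(r+\varepsilon)B_E}(f)$ for all $r,\varepsilon>0$. So Lemma \ref{words} holds with no restriction on lengths. For $\psi\in\pi^{-1}(0)$, the map $w\mapsto e^w\psi$ is a chart defined on all of $E''$. Moreover, $\varphi=e^w\psi$ if and only if $w=\pi(\varphi)$ and $\psi=e^{-w}\varphi$. The images of these charts therefore partition $M$. Finally, $e^x\delta_0=\delta_x$ for $x\in E$.

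(b) The number $\nabla_v\nabla_w\mu(f)$ is the value at $(v,w)$ of an Arens extension of the bounded symmetric form $(x,x')\mapsto\mu(D_xD_{x'}f)$. Hence the $\nabla_w$ commute. Consider the charts $w\mapsto e^w\varphi$, for $\varphi\in M_t$ and $\|w\|<t/16$. If $\psi=e^w\varphi$, then $e^{w+v}\varphi=e^v\psi$ for small $v$. So these charts are compatible.
\end{proof}

For the rest of this section $\A$ is $AB$-closed and $\nabla$ is inner. For a tensor $b$ of degree $k$ we have $\nabla(b)\mu=\mu\circ D(b)$, where $D(w_1\otimes\dots\otimes w_k)=D_{w_k}\cdots D_{w_1}$. Moreover $D(b)f(y)$ equals the constant $D(b)(d^kf(y)/k!)$. Therefore
\begin{equation}\label{faithful}
\nabla(b)=0\quad\Longleftrightarrow\quad D(b)\text{ vanishes on }\A_k(E).
\end{equation}
Let $\mathcal T$ be the quotient of the tensor algebra by the kernel of $\nabla$, taken degree by degree. The action of a word depends only on its image in $\mathcal T$.

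Let $\g=\bigoplus_{k\ge1}\g_k\subset\mathcal T$ be the Lie algebra generated by $\g_1=E''$, and let $G=\exp\prod_k\g_k$ be the corresponding group. By \eqref{faithful}, $\A$ is nilpotent at $E$ exactly when $\g$ is nilpotent. Since $D_zD_wP=2\beta_P(z,w)$ for $P\in\A_2(E)$, the space $\g_2$ is isomorphic to the linear span of the range of $\omega$. In particular, $\omega=0$ implies nilpotency.

\begin{proof}[Proof of Theorem \ref{main} (d)]
Suppose that $\g_{m+1}=0$, and put $g(z,w)=e^{z+w}e^{-z}\in G$. We claim that, given $C,L>0$, there is $r>0$ such that $g(z,w)$ is the image of a word of length at most $L$ whenever $\|z\|\le C$ and $\|w\|<r$.

Consider the free complex nilpotent Lie group of step $m$ on generators $\xi,\eta$. For every $\varepsilon>0$, the finite products of elements $e^{\lambda_i\xi}$ and $e^{\lambda_i\eta}$ with $\sum|\lambda_i|<\varepsilon$ form a neighbourhood of the identity. This is the Chow-Rashevskii theorem \cite[Chapter 2]{Mo}. Indeed, if $\log g$ is small and starts in degree $k$, its component of degree $k$ is removed by multiplying by boundedly many iterated group commutators with small parameters. What remains is small and starts in degree $k+1$. Now apply this to $e^{\xi+\tau\eta}e^{-\xi}$ for small $\tau$, and substitute $\xi=z$, $\eta=w/\|w\|$, $\tau=\|w\|$. This proves the claim.

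For $\varphi\in M_t$ take $L=t/16$ and $C>\|\pi(\varphi)\|$, and define $\sigma_\varphi(w)=g(\pi(\varphi),w)\varphi$ for $\|w\|<r$. Each homogeneous component of $g(z,w)$ is a continuous polynomial in $w$, and the series converges uniformly by \eqref{ovs}. Hence $\sigma_\varphi$ is a chart.

We have $g(z+w,v)g(z,w)=g(z,w+v)$. So if $\psi=\sigma_\varphi(w)$, then $\sigma_\varphi(w+v)=\sigma_\psi(v)$ for small $v$, by the claim and Lemma \ref{words}(ii). Thus the charts are compatible. By (N4), $g(z,x)=e^x$ for $x\in E$, so $\delta$ is continuous.
\end{proof}

When $m=1$ we have $g(z,w)=e^w$, and these are the charts of \cite{AGGM,Mu}.

\section{Covering the spectrum by disjoint balls}\label{covering}

Fix either choice of $\nabla$. We first set aside a neighbourhood of the evaluations, on which the straight charts suffice. Let
\[
X^\sharp=\{\psi\in M:\ \pi(\psi)\in E\text{ and }\psi(P)=P(\pi(\psi))\text{ for all }P\in\Rc\}.
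\]
This set contains $\delta(X)$. Let $W$ be the union of the images of the charts
\begin{equation}\label{straight}
w\mapsto e^w\psi,\qquad \psi\in X^\sharp\cap M_t,\quad\|w\|<t/32.
\end{equation}

These charts are compatible. To see this, let $e^w\psi=e^{w'}\psi'$, where the charts have parameters $t\ge t'$. Then $x=w-w'=\pi(\psi')-\pi(\psi)$ lies in $E$. By Lemma \ref{words}(ii) and (N4),
\[
e^v\psi'=(e^ve^{-w'}e^w)\psi=e^{v+x}\psi\qquad(\|v\|<t'/32),
\]
and it remains to take $v$ near $w'$.

\begin{lemma}\label{cover}
Let $h:M\to\{0,1,2,\dots\}$ vanish on $W$, and put
\[
O_n=\{\varphi\in M_{1/n}:\ \|\pi(\varphi)\|\le n,\ h(\varphi)<n\}.
\]
Suppose that for each $n\ge1$ there are $r_n>0$ and an injective map $\sigma_n:O_n\times r_nB_{E''}\to M$ such that each $\sigma_n(\varphi,\cdot)$ is a chart at $\varphi$ and $h(\sigma_n(\varphi,w))=n$ for $w\ne0$. Then $M$ has an analytic structure.
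\end{lemma}

\begin{proof}
Define $C_0=W$ and
\[
C_n=C_{n-1}\cup\sigma_n\big((O_n\setminus C_{n-1})\times r_nB_{E''}\big).
\]
By induction, $h\le n$ on $C_n$. The balls added at step $n$ are pairwise disjoint because $\sigma_n$ is injective. They miss $C_{n-1}$, since their centers were chosen outside it and $h=n$ at all their other points. Also $O_n\subset C_n$ and $\bigcup_nO_n=M$. So these charts, together with \eqref{straight}, form a compatible family covering $M$. The charts \eqref{straight} make $\delta$ continuous.
\end{proof}

The next result builds $h$ from the polynomials of degree two. It does not require $\A$ to be $AB$-closed.

\begin{proposition}\label{criterion}
Suppose there are $u_{nj}\in E''$ and operators $S_{nj}$ on $E''$, with $\sum_j(\|u_{nj}\|+\|S_{nj}\|)<\infty$ for each $n\ge1$, such that the maps
\[
\iota_n:E''\to\A_2(E)',\qquad \iota_n(w)=\sum_j\omega(u_{nj},S_{nj}w),
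\]
have the following property: a finite sum $\sum_n\iota_n(w_n)$ vanishes only if every $w_n=0$. Then $M$ has an analytic structure.
\end{proposition}

\begin{proof}
We use the outer operators. For $\varphi\in M$ with $z=\pi(\varphi)$, define $\Lambda(\varphi)\in\A_2(E)'$ by
\[
\Lambda(\varphi)(P)=\varphi(P)-\beta_P(z,z).
\]
Since $D_xP=2\check P(x,\cdot)$, we have $(e^w\varphi)(P)=\varphi(P)+2\beta_P(w,z)+\beta_P(w,w)$. Hence
\begin{equation}\label{area}
\Lambda(e^w\varphi)=\Lambda(\varphi)+\omega(w,z).
\end{equation}
In particular $\Lambda=0$ on $W$. Let $\kappa(u,v)=e^ue^ve^{-u}e^{-v}$. Four applications of \eqref{area} show that $\kappa(u,v)$ preserves $\pi$ and increases $\Lambda$ by
\[
\omega(-v,z)+\omega(-u,z-v)+\omega(v,z-v-u)+\omega(u,z-u)=2\omega(u,v).
\]

Choose an algebraic decomposition $\A_2(E)'=V_0\oplus\bigoplus_{n\ge1}\iota_n(E'')$. Let $h(\varphi)$ be the largest $n$ for which $\Lambda(\varphi)$ has a nonzero component in $\iota_n(E'')$, with $h(\varphi)=0$ if there is none. For $\varphi\in O_n$ and $z=\pi(\varphi)$, put $\sigma_n(\varphi,w)=a(z,w)\varphi$, where
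\[
a(z,w)=\Big(\prod_j\kappa\big(\varepsilon u_{nj},\tfrac1{2\varepsilon}S_{nj}w\big)\Big)\,\kappa\big(\varepsilon z,\tfrac1{2\varepsilon}w\big)\,e^w .
\]
For $\|z\|\le n$ and $\|w\|<r_n$, the length of this word is at most
\[
2\varepsilon\Big(n+\sum_j\|u_{nj}\|\Big)+r_n\Big(1+\varepsilon^{-1}+\varepsilon^{-1}\sum_j\|S_{nj}\|\Big).
\]
We choose first $\varepsilon$ and then $r_n$ so that this is less than $1/(16n)$. Since $a(z,0)=1$, Lemma \ref{words} shows that $\sigma_n(\varphi,\cdot)$ is a chart at $\varphi$. Passing to the limit over finite products of commutators, we get
\[
\Lambda(\sigma_n(\varphi,w))=\Lambda(\varphi)+\omega(w,z)+\omega(z,w)+\iota_n(w)=\Lambda(\varphi)+\iota_n(w).
\]
As $h(\varphi)<n$, it follows that $h(\sigma_n(\varphi,w))=n$ for $w\neq0$.

Suppose that $\sigma_n(\varphi,w)=\sigma_n(\varphi',w')$. Comparing components in $\iota_n(E'')$ gives $w=w'$, and then $\pi(\varphi)=\pi(\varphi')$. Thus the same word was applied to $\varphi$ and to $\varphi'$. Applying its inverse gives $\varphi=\varphi'$. So Lemma \ref{cover} applies.
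\end{proof}

\section{Spaces containing $\ell_1$}\label{ell1}

In this section $E$ contains a complemented copy of $\ell_1$, so that $E\cong E\oplus\ell_1(\ell_1)$. Hence there are operators $R,S:E\to E$ and uniformly bounded operators $U_i:\ell_1\to E$, $V_i:E\to\ell_1$, indexed by $i\in\mathbb N^2$, such that
\[
RS=I,\qquad RU_i=0,\qquad V_iS=0,\qquad V_iU_{i'}=\begin{cases}I&i=i',\\0&i\ne i'.\end{cases}
\]
Fix a free ultrafilter on $\mathbb N$, and let $\uu\in\ell_1''$ be the limit along it.

\begin{definition}
A vector $v\in E''$ is \textbf{detected} if $\omega_P(Y''\uu,A''v)\ne0$ for some $P\in\A_2(E)$ and some operators $Y:\ell_1\to E$ and $A:E\to E$.
\end{definition}

Note that $\omega_P(Y''\uu,A''v)$ is the difference of the values at $(\uu,v)$ of the two Arens extensions of the bilinear form $(y,x)\mapsto\check P(Yy,Ax)$.

\begin{proposition}\label{detect}
Suppose there is a sequence $(K_j)$ of operators on $E''$ such that, for each $w\ne0$, some $K_jw$ is detected. Then $M$ has an analytic structure.
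\end{proposition}

\begin{proof}
We may assume that $\|K_j\|\le1$. Put $u_{nj}=2^{-j}U_{(n,j)}''\uu$ and $S_{nj}=2^{-j}S''K_j$. Consider a finite sum $\sum_m\iota_m(w_m)$ with some $w_n\ne0$. Choose $j$, $P$, $Y$ and $A$ with $\omega_P(Y''\uu,A''K_jw_n)\ne0$, and let
\[
Q(x)=\check P(YV_{(n,j)}x,\,ARx).
\]
By polarization and the ideal property, $Q\in\A_2(E)$. The form $\check Q(U_iy,Sx)$ equals $\frac12\check P(Yy,Ax)$ for $i=(n,j)$, and is zero for all other $i$. Therefore
\[
\sum_m\iota_m(w_m)(Q)=\tfrac12\,4^{-j}\,\omega_P(Y''\uu,A''K_jw_n)\ne0,
\]
and Proposition \ref{criterion} applies.
\end{proof}

\begin{lemma}\label{triangle}
Suppose that $\omega\ne0$. If $T''v\notin\ell_1$ for some operator $T:E\to\ell_1$, then $v$ is detected.
\end{lemma}

\begin{proof}
Take $P,z,w$ with $\omega_P(z,w)\ne0$. As in Grothendieck's double limit criterion, we approximate $z$ and $w$ alternately by Goldstine's theorem. This gives bounded sequences $(y_k)$ and $(x_i)$ in $E$ with
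\[
\lim_k\lim_i\check P(y_k,x_i)=\beta_P(z,w),\qquad\lim_i\lim_k\check P(y_k,x_i)=\beta_P(w,z).
\]
Let $Y,Z:\ell_1\to E$ send the unit vectors to $(y_k)$ and $(x_i)$, respectively.

Write $T''v=b_0+b$, with $b_0\in\ell_1$ and $0\ne b\in c_0^\perp$. After composing $T$ with a diagonal operator, we may assume that $b$ takes the value $1$ at $(1,1,\dots)$. Then $b$, like $\uu$, assigns to each convergent sequence its limit. Since $Z''b_0\in E$,
\[
\omega_P(Y''\uu,(ZT)''v)=\omega_P(Y''\uu,Z''b)=\omega_P(z,w)\ne0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (c) and (g)]
(c) Let $v\in E''\setminus E$. Since $E$ is separable, the Krein-\v Smulian theorem gives a weak$^*$ null sequence $(\gamma_k)\subset E'$ with $v(\gamma_k)\to1$. Fix $i$ and put
\[
P(x)=\sum_k\gamma_k(Rx)\,(V_ix)_k .
\]
Then $P\in\Pc^2(E)=\A_2(E)$ and $\check P(U_iy,Sx)=\frac12\sum_k\gamma_k(x)y_k$. The two Arens extensions of this form take the values $\frac12$ and $0$ at $(\uu,v)$. Thus every $v\notin E$ is detected. Now fix $v_0\in E''\setminus E$ and a sequence $(x_j')\subset E'$ separating the points of $E$. The identity and the operators $w\mapsto w(x_j')v_0$ satisfy the hypothesis of Proposition \ref{detect}.

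(g) By (d) we may assume that $\omega\ne0$, so $E\neq\{0\}$ and $E$ contains a complemented copy of $\ell_1$. There are uniformly bounded operators $J_k:E\to E$ and an operator $\Pi:E\to\ell_1(E)$ such that $\Pi J_kx$ has $x$ in position $k$ and zeros elsewhere. Let $Kw$ be the weak$^*$ limit of $J_k''w$ along the ultrafilter. For $\gamma\in E'$, the operator $Tx=\big(\gamma((\Pi x)_k)\big)_k$ maps $E$ into $\ell_1$, and $T''Kw=w(\gamma)\uu$. By Lemma \ref{triangle}, $Kw$ is detected for every $w\ne0$. Proposition \ref{detect} applies.
\end{proof}

\section{Spaces with separable dual}\label{dual}

In this section $E'$ is separable. We fix a sequence $(\gamma_j)_{j\ge0}$ in $B_{E'}$ that separates the points of $E''$. The argument depends on whether the range of $\omega$ spans a space of finite dimension.

\begin{proposition}\label{infinite}
If the range of $\omega$ spans an infinite dimensional space, then $M$ has an analytic structure.
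\end{proposition}

\begin{proof}
We first construct $u_i,v_i\in E''$ and $P_i\in\A_2(E)$ such that
\begin{equation}\label{tri}
\omega_{P_i}(u_i,v_i)\ne0,\qquad\omega_{P_k}(u_i,v_i)=0\quad(k<i).
\end{equation}
If the construction stops at step $i$, then each linear map $\omega(u,\cdot)$ has rank less than $i$. A standard maximal rank argument rules this out. Let $\omega(u_0,\cdot)$ have the largest rank, let $N$ be its kernel, and let $f_1,\dots,f_r$ be a basis of a complement of $N$. For $v\in N$ and any $u$, the vector $\omega(u,v)$ lies in $\omega(u_0,E'')$. Otherwise, for small $\tau\ne0$, the map $\omega(u_0+\tau u,\cdot)$ would send $f_1,\dots,f_r,v$ to independent vectors. So the range of $\omega$ lies in the finite dimensional space $\omega(u_0,E'')+\sum_l\omega(f_l,E'')$, a contradiction.

Rescale so that $\sum_i(\|u_i\|+\|v_i\|)<\infty$, and take a bijection $(n,j)\mapsto i(n,j)$. Put $u_{nj}=u_{i(n,j)}$ and $S_{nj}w=w(\gamma_j)v_{i(n,j)}$. Then $\sum_n\iota_n(w_n)=\sum_i\lambda_i\omega(u_i,v_i)$, where $\lambda_{i(n,j)}=w_n(\gamma_j)$. If some $w_n\ne0$, let $i$ be the first index with $\lambda_i\ne0$. By \eqref{tri}, the sum does not vanish at $P_i$. Proposition \ref{criterion} applies.
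\end{proof}

In the remaining case the polynomials of degree two do not leave enough room, and we use commutators of all degrees. From now on $\A$ is $AB$-closed, $\nabla$ is inner, $\g_2$ is finite dimensional, and $\g$ is not nilpotent. In particular, $\g_k\neq0$ for all $k$.

Choose a finite set $F\subset E''$ whose brackets span $\g_2$, and let $\mathfrak h$ be the Lie algebra that it generates. For $w\in E''$ we have $[w,F]\subset\g_2\subset\mathfrak h$, and hence $[w,\mathfrak h]\subset\mathfrak h$. So for $k\ge2$ the space $\g_k$ is contained in $\mathfrak h$ and is finite dimensional. The subspace $N=\{w\in E'':[w,F]=0\}$ has finite codimension and commutes with all these $\g_k$.

Fix bases of $E''/N$ and of each $\g_k$, $k\ge2$. Let $\K_0\subset\mathbb C$ be a countable field containing the structure constants of the brackets $\g_k\times\g_l\to\g_{k+l}$ and $(E''/N)\times\g_k\to\g_{k+1}$, for $k,l\ge2$. By the \emph{$i$-coordinates} of $g\in G$ we mean the coordinates of the components of $\log g$ of degrees $2,\dots,i$. For a field $\K\supset\K_0$, let $\td_\K(g,i)$ be the transcendence degree over $\K$ of the field that they generate. Define
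\[
G_\K=\{g\in G:\ \td_\K(g,i)=o(i)\text{ as }i\to\infty\}.
\]
This set increases with $\K$ and contains every $e^w$.

It is also a subgroup. It is clearly closed under inverses. Let $\log g$ and $\log g'$ have components $w$ and $w'$ in degree one. By the Baker-Campbell-Hausdorff formula, the $i$-coordinates of $gg'$ are polynomials over $\K_0$ in those of $g$ and $g'$ and in finitely many further numbers, independent of $i$. These are the coordinates of $w+N$, $w'+N$ and $[w,w']$. Hence $\td_\K(gg',i)\le\td_\K(g,i)+\td_\K(g',i)+O(1)$.

\begin{lemma}\label{fresh}
Let $\K\supset\K_0$ be countable and let $L>0$. There are a countable field $\K^*\supset\K$, a number $r>0$, and words $\theta(w)$ as in Lemma \ref{words}(iii), with $\theta(0)=1$ and $\theta(w)_1=w$, such that
\[
\theta(w)\in G_{\K^*},\qquad\theta(w')^{-1}\theta(w)\notin G_\K\quad\text{whenever }w\ne w'.
\]
\end{lemma}

\begin{proof}
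For each $k\ge2$ choose $b_1,\dots,b_k\in E''$, depending on $k$, with
\[
\zeta_k=[b_1,[\dots,[b_{k-1},b_k]\dots]]\ne0 .
\]
Let $\kappa_k(\lambda)$ be the corresponding iterated group commutator of $e^{b_1},\dots,e^{b_{k-1}}$ and $e^{\lambda b_k}$. Rescale the $b_l$ so that $\kappa_k(1)$ has length at most $2^{-k}L$. Then $\kappa_k(0)=1$, and $\log\kappa_k(\lambda)$ is $\lambda\zeta_k$ plus terms of degree greater than $k$. Its coordinates are polynomials in $\lambda$. Let $\K'\supset\K$ be a countable field containing their coefficients, for all $k$.

Choose numbers $t_k\in(0,1)$ that are algebraically independent over $\K'$, and let $\K^*=\K'(t_2,t_3,\dots)$. Let $j(k)$ be the exponent of $2$ in $k$. We put $r=\min(1,L/2)$ and
\[
C(w)=\prod_{k\ge2}\kappa_k\big(t_k\,w(\gamma_{j(k)})\big),\qquad\theta(w)=C(w)e^w .
\]
These words satisfy the bound in Lemma \ref{words}(iii). In each degree only finitely many factors contribute, so $C(w)\in G$. Its $i$-coordinates lie in the field generated over $\K^*$ by the numbers $w(\gamma_j)$ with $2^j\le i$. Hence $C(w)$ and $\theta(w)$ belong to $G_{\K^*}$.

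Let $w\ne w'$ and $g=C(w')^{-1}C(w)$. Since $G_\K$ contains $e^w$ and $e^{w'}$, it suffices to prove that $g\notin G_{\K'}$. The component of degree $k$ of $\log g$ has the form
\begin{equation}\label{lead}
t_k\,(w-w')(\gamma_{j(k)})\,\zeta_k+\xi_k .
\end{equation}
Here the coordinates of $\xi_k$ lie in the field generated over $\K'$ by $t_2,\dots,t_{k-1}$ and by the $w(\gamma_l)$, $w'(\gamma_l)$ with $2^l\le k$.

Fix $j$ with $(w-w')(\gamma_j)\ne0$. Consider the field generated over $\K'$ by the $i$-coordinates of $g$, by the $w(\gamma_l)$, $w'(\gamma_l)$ with $2^l\le i$, and by those $t_k$ with $k\le i$ and $j(k)\ne j$. By \eqref{lead} and induction on $k$, it contains all of $t_2,\dots,t_i$. Counting transcendence degrees, we obtain
\[
\td_{\K'}(g,i)\ge\#\{2\le k\le i:j(k)=j\}-2(1+\log_2i)=2^{-j-1}i-O(\log i).
\]
Thus $g\notin G_{\K'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (e) and (f)]
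(e) By (d) and Proposition \ref{infinite}, we may assume that we are in the setting of Lemma \ref{fresh}. Apply it successively with $\K=\K_{n-1}$ and $L=1/(20n)$. This gives $\K_n=\K_{n-1}^*$, radii $r_n$ and words $\theta_n$. Put $G_n=G_{\K_n}$ and $G_\infty=\bigcup_nG_n$.

The group $G$ acts on the linear functionals $\mu$ on $\Rc$ with $\mu(1)=1$, by $(g\mu)(P)=\sum_k\mu(D(g_k)P)$, which is a finite sum. This action is compatible with the restriction of characters to $\Rc$. It is also free. Indeed, let $g_k$ be the first nonzero component of $g-1$. By \eqref{faithful} there is $P\in\A_k(E)$ with $D(g_k)P\ne0$, and then $(g\mu)(P)=\mu(P)+D(g_k)P\ne\mu(P)$.

Choose a representative in each $G_\infty$-orbit, taking the evaluation $\delta_0$ at the origin in its own orbit. For $\varphi\in M$, write uniquely $\varphi|_\Rc=g(\varphi)\mu$, where $g(\varphi)\in G_\infty$ and $\mu$ is a representative. Let $h(\varphi)$ be the least $n$ with $g(\varphi)\in G_n$. A point $e^w\psi$ of $W$ restricts to $e^we^{\pi(\psi)}\delta_0$, so $h=0$ on $W$.

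For $\varphi\in O_n$ and $\|w\|<r_n$ put $\sigma_n(\varphi,w)=\theta_n(w)\varphi$. This is a chart at $\varphi$, and $g(\sigma_n(\varphi,w))=\theta_n(w)g(\varphi)$ with $g(\varphi)\in G_{n-1}$. For $w\ne0$ we have $\theta_n(w)\in G_n\setminus G_{n-1}$, so $h(\sigma_n(\varphi,w))=n$. If $\sigma_n(\varphi,w)=\sigma_n(\varphi',w')$, then $\theta_n(w')^{-1}\theta_n(w)\in G_{n-1}$, which forces $w=w'$. Applying the inverse word gives $\varphi=\varphi'$. Lemma \ref{cover} applies.

(f) By James' theorem \cite[Theorem 3.3.1]{AK}, either the unconditional basis $(x_j)$ is shrinking or $E$ contains a complemented copy of $\ell_1$. By (d) and (e), we may assume that the second alternative holds and that $\omega\ne0$. In the notation of Section \ref{ell1}, the vector $v_0=U_i''\uu$ is detected by Lemma \ref{triangle}.

Consider the identity and the operators $w\mapsto w(x_j')v_0$, where the $x_j'$ are the coordinate functionals. To apply Proposition \ref{detect}, it remains to show that $w\ne0$ is detected if it annihilates every $x_j'$. Take $\gamma\in E'$ with $w(\gamma)\ne0$. By unconditionality, $Tx=(\gamma(x_j)x_j'(x))_j$ defines an operator $E\to\ell_1$. Then $T''w$ vanishes on $c_0$ and takes the value $w(\gamma)$ at $(1,1,\dots)$. So $T''w\notin\ell_1$, and Lemma \ref{triangle} applies.
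\end{proof}

\section{Differentiation on the spectrum}\label{last}

Given an analytic structure, let $\partial_w$ denote differentiation on $M$ in the direction $w\in E''$. We finish by identifying a property for which regularity is indispensable.

\begin{proposition}
Let $\A$ be $AB$-closed and let $X$ be connected. The following are equivalent.
\begin{enumerate}
\item[(i)] $\A$ is regular at $E$.
\item[(ii)] $\omega=0$.
\item[(iii)] $M$ has an analytic structure in which $\partial_w\hat f$ is a Gelfand transform for all $f\in\Hc$ and $w\in E''$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (i) implies (ii). If (ii) holds, then $\g_2=0$ and the $D_w$ commute. Up to the order of the variables, the Arens extensions of $\check P$ are $D_{w_1}\cdots D_{w_k}P/k!$, so (i) holds. Moreover, in the inner charts $w\mapsto e^w\varphi$ we have $\partial_w\hat f=\widehat{D_wf}$, which gives (iii).

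Assume (iii). For $x\in E$, the Gelfand transforms $\partial_x\hat f$ and $\widehat{D_xf}$ agree on $\delta(X)$ because $\delta$ is continuous. Hence they are equal. Let $P\in\A_2(E)$ and write $\partial_w\hat P=\hat f_w$. Then $\widehat{D_xf_w}=\partial_w\widehat{D_xP}$ is the constant $2\langle w,\check P(x,\cdot)\rangle$. Since $X$ is connected, $f_w$ differs by a constant from the linear functional $x\mapsto2\langle w,\check P(x,\cdot)\rangle$. Thus $\partial_z\partial_w\hat P=2\beta_P(z,w)$, and the symmetry of second derivatives gives (ii).
\end{proof}

\begin{remark}\label{open}
We do not know whether $M_{b\A}(X)$ has an analytic structure for all $\A$, $E$ and $X$. For $H_b(X)$ with $E$ separable, the only case left open is that of a space which is not symmetrically regular, has nonseparable dual, and contains no complemented copy of $\ell_1$. The structures in (a), (b) and (d) are canonical. Those obtained from Lemma \ref{cover} use the axiom of choice, and we do not claim that they are domains of holomorphy, as the structure in the regular case is \cite[Corollary 5.4]{Mu}.
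\end{remark}

\end{document}
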